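\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[The Deodhar-type partition of the double flag variety]{Coordinates and coisotropy for the Deodhar-type partition of the double flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Webster and Yakimov that the Deodhar-type pieces of $G/B^+\times G/B^-$ are products of tori and affine spaces, with explicit coordinates, and are coisotropic for the double Poisson structure. Both facts are obtained by following one projective line at a time.

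The original statement also asserts that the closure of a piece is a union of pieces. This is false, as follows from work of Dudas. We give an elementary example in which it fails for every choice of reduced word.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected complex semisimple group $G$ and opposite Borel subgroups $B^\pm$, and write $T$ for their intersection and $W$ for the Weyl group. Deodhar \cite{Deo85} used a reduced word to cut each intersection of opposite Schubert cells in $G/B^+$ into pieces of the form $(\C^*)^k\times\C^\ell$. Webster and Yakimov \cite{WY07} carried this construction over to the double flag variety $X=G/B^+\times G/B^-$. There one intersects an orbit of the diagonal subgroup $G_\Delta\subset G\times G$ with an orbit of $B^+\times B^-$:
\[
\cP^u_{v,w}=G_\Delta\cdot(B^+,uB^-)\ \cap\ (B^+\times B^-)\cdot(vB^+,wB^-),\qquad u,v,w\in W.
\]
These varieties include Deodhar's and the reduced double Bruhat cells of \cite{FZ99}. They are the torus orbits of symplectic leaves of the double Poisson structure on $X$ \cite{EL06}.

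We prove the following theorem about the partition of \cite{WY07}. It combines Theorems~\ref{thm:partition}, \ref{thm:param} and~\ref{thm:coiso} below.

\begin{thm*}[Webster--Yakimov]
Let $u,v,w\in W$, and fix any reduced word for $(v,w)\in W\times W$.
\begin{enumerate}
\item The variety $\cP^u_{v,w}$ is the disjoint union of smooth, irreducible, locally closed subvarieties $\cP^{\Bu}$, indexed by the double distinguished subexpressions $\Bu$ that end at $u$. These pieces can be ordered so that the union of every initial segment is closed.
\item An explicit product of root subgroups gives an isomorphism $(\C^*)^{|J^\circ_\Bu|}\times\C^{|J^-_\Bu|}\to\cP^\Bu$.
\item Each $\cP^\Bu$ is coisotropic in $X$ for the double Poisson structure.
\end{enumerate}
\end{thm*}

This is the main theorem of \cite{WY07} with one clause changed. That paper calls the partition a \emph{stratification}, and its definition of the word requires the closure of each piece to be a union of pieces. \emph{This clause is false.} For $w=e$ the partition is Deodhar's, and Dudas \cite{Dud08} found a counterexample in type $B$. His example uses a particular reduced word, so one might hope to rescue the clause by choosing the word well. Proposition~\ref{prop:counter} shows that this is impossible, already for $G=\mathrm{SL}_7$. We therefore prove the ordering property in (1) in place of that clause, and all the other assertions in full.

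The main simplification is in (3). The argument in \cite[\S8]{WY07} uses Poisson subgroups and their homogeneous spaces to show that the projections between Schubert cells are Poisson maps. It then pulls back coisotropic subschemes along these projections and intersects them with orbits. We work instead with the $\mathbb P^1$-fibrations of $X$ given by minimal parabolic subgroups. They are equivariant for the whole of $G\times G$, so their compatibility with the Poisson tensor is automatic. What remains is linear algebra in two cotangent spaces, with no division into cases. No Poisson property of the Schubert cells or of the projections between them is needed.

Several ingredients come from earlier work. The coordinates in (2) are those of \cite{WY07}, which extend those of Marsh and Rietsch \cite{MR04}. Our proof of (2) is a shortened form of the rank one induction in those papers. Mouquin \cite{Mou13} gave another proof of (2), using charts on double Bott--Samelson varieties. Formula \eqref{eq:Pi} for the Poisson tensor and its tangency to $G_\Delta$-orbits are standard \cite{EL06,LY08,LM17}, and we rederive both. Transporting coisotropy by images and preimages is an idea from Weinstein's coisotropic calculus \cite{Wei88}. We have not seen it applied to these fibrations to prove (3).

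Section~\ref{sec:var} fixes notation and states the textbook facts we assume. Section~\ref{sec:line} contains the rank one calculation, and Section~\ref{sec:ddse} the combinatorial definitions. Parts (1) and (2) are proved in Section~\ref{sec:part}, and part (3) in Section~\ref{sec:poisson}. The counterexample is in Section~\ref{sec:closure}; the proof of the theorem does not depend on it.

\section{The varieties $\cP^u_{v,w}$}\label{sec:var}

Let $\alpha_i$ be the simple roots, $s_i$ the simple reflections, and $P_i^\pm\supset B^\pm$ the minimal parabolic subgroups. For each root $\beta$, fix an isomorphism $x_\beta$ from $\C$ onto the root subgroup. Elements of $G$ always act diagonally on $X$. Put $o=(B^+,B^-)$ and
\[
\cO_u=G_\Delta\cdot(B^+,uB^-),\qquad X_{v,w}=(B^+\times B^-)\cdot(vB^+,wB^-),
\]
so that $\cP^u_{v,w}=\cO_u\cap X_{v,w}$. A point $(gB^+,hB^-)$ lies in $\cO_u$ exactly when $g^{-1}h\in B^+uB^-$. The Bruhat decomposition therefore gives
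\begin{equation}\label{eq:bruhat}
X=\bigsqcup_{u\in W}\cO_u,\qquad \overline{\cO_u}=\bigsqcup_{u'\geq u}\cO_{u'}.
\end{equation}

We view $X$ as the flag variety of $G\times G$. Its simple reflections are indexed by \emph{letters} $j=\pm i$, with $\sigma_{-i}=(s_i,e)$ and $\sigma_i=(e,s_i)$. Each letter gives a $G\times G$-equivariant $\mathbb P^1$-fibration $\rho_j$, namely
\[
\rho_{-i}\colon X\to G/P_i^+\times G/B^-,\qquad \rho_i\colon X\to G/B^+\times G/P_i^-.
\]
We call the fibers of $\rho_j$ the \emph{$j$-lines}.

Fix a reduced word $(v,w)=\sigma_{i_1}\cdots\sigma_{i_n}$. A \emph{gallery} is a sequence $(p_0,\dots,p_n)$ in $X$ such that $p_0=o$ and, for each $k\geq1$, the points $p_{k-1}$ and $p_k$ are distinct and lie on a common $i_k$-line. The galleries form the open cell of the Bott--Samelson variety, and the map $(p_0,\dots,p_n)\mapsto p_n$ is an isomorphism from this cell onto $X_{v,w}$ (see \cite[\S2.2]{BK05}). We write $\pi_k\colon X_{v,w}\to X$ for the morphism sending $p$ to the $k$th point of its gallery.

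\section{Relative position along a line}\label{sec:line}

For $u\in W$, write $u*(-i)=s_iu$ and $u*i=us_i$. To a pair $(a,b)\in W\times W$ we attach a point and, for each letter, a root:
\[
q(a,b)=(aB^+,bB^-),\qquad \beta_{-i}(a,b)=-a\alpha_i,\qquad \beta_i(a,b)=b\alpha_i.
\]
If $u=a^{-1}b$, then $q(a,b)\in\cO_u$ and $q((a,b)\sigma_j)\in\cO_{u*j}$. These two points lie on a common $j$-line.

\begin{prop}\label{prop:line}
Let $u=a^{-1}b$ and suppose that $u*j>u$. Let $L$ be the $j$-line through $q=q(a,b)$ and $q'=q((a,b)\sigma_j)$, and let $\beta=\beta_j(a,b)$. Then $t\mapsto x_\beta(t)q$ is an isomorphism $\C\to L\setminus\{q'\}$. In particular,
\[
L\cap\cO_u=L\setminus\{q'\},\qquad L\cap\cO_{u*j}=\{q'\}.
\]
\end{prop}

\begin{proof}
Let $j=-i$. The map $t\mapsto x_\beta(t)aB^+$ is the usual affine chart of the line $aP_i^+/B^+$, omitting $as_iB^+$. Since $s_iu>u$, the root $b^{-1}\beta=-u^{-1}\alpha_i$ is negative, so $x_\beta(t)$ fixes $bB^-$.

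Let $j=i$. The map $t\mapsto x_\beta(t)bB^-$ is the usual affine chart of $bP_i^-/B^-$, omitting $bs_iB^-$. Since $us_i>u$, the root $a^{-1}\beta=u\alpha_i$ is positive, so $x_\beta(t)$ fixes $aB^+$.
\end{proof}

\begin{cor}\label{cor:line}
A $j$-line that meets $\cO_u$ is contained in $\cO_u\cup\cO_{u*j}$. Exactly one of its points lies in the orbit indexed by the larger of $u$ and $u*j$.
\end{cor}

\begin{proof}
Translating by $G$, we may assume that the line passes through $q(e,u)$. Apply Proposition~\ref{prop:line} to $(e,u)$ if $u*j>u$, and to $(e,u)\sigma_j$ otherwise.
\end{proof}

\section{Double distinguished subexpressions}\label{sec:ddse}

Following \cite{WY07}, a \emph{double distinguished subexpression} of our reduced word is a sequence $\Bu=(u_0,\dots,u_n)$ in $W$ with $u_0=e$ and
\[
u_k\in\{u_{k-1},\ u_{k-1}*i_k\},
\]
where the second choice is compulsory if $u_{k-1}*i_k<u_{k-1}$. An index $k\in\{1,\dots,n\}$ belongs to $J^+_\Bu$, $J^\circ_\Bu$ or $J^-_\Bu$ according as $u_k>u_{k-1}$, $u_k=u_{k-1}$ or $u_k<u_{k-1}$. The definition implies that
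\begin{equation}\label{eq:ascent}
u_k*i_k>u_k\qquad\text{for all }k\in J^\circ_\Bu\cup J^-_\Bu.
\end{equation}

Let $(a_k,b_k)$ be the product, in increasing order of $m$, of the reflections $\sigma_{i_m}$ with $m\leq k$ and $m\notin J^\circ_\Bu$. Then $a_k^{-1}b_k=u_k$. Put
\[
q_k=q(a_k,b_k),\qquad \gamma_k=\beta_{i_k}(a_k,b_k),\qquad
A_k=\begin{cases}\{0\}&k\in J^+_\Bu,\\ \C^*&k\in J^\circ_\Bu,\\ \C&k\in J^-_\Bu.\end{cases}
\]

\section{The partition of $\cP^u_{v,w}$}\label{sec:part}

For a double distinguished subexpression $\Bu$, the piece defined in \cite{WY07} is
\[
\cP^\Bu=\{p\in X_{v,w}\mid \pi_k(p)\in\cO_{u_k}\text{ for }0\leq k\leq n\}.
\]
It is locally closed because the orbits $\cO_{u_k}$ are, and we give it the reduced structure.

\begin{thm}\label{thm:partition}
We have $\cP^u_{v,w}=\bigsqcup_{\Bu:\,u_n=u}\cP^\Bu$. If the pieces are listed in any order for which $\sum_k\ell(u_k)$ is weakly decreasing, then the union of each initial segment is closed in $\cP^u_{v,w}$.
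\end{thm}

\begin{proof}
Given a gallery, define $u_k$ by $p_k\in\cO_{u_k}$. Then $u_0=e$, and $u_k\in\{u_{k-1},u_{k-1}*i_k\}$ by Corollary~\ref{cor:line}. If $u_{k-1}*i_k<u_{k-1}$, then $p_{k-1}$ is the only point of its $i_k$-line in $\cO_{u_{k-1}}$. Since $p_k\neq p_{k-1}$, this forces $u_k=u_{k-1}*i_k$. So the sequence is double distinguished, which proves the first claim.

By \eqref{eq:bruhat} and the continuity of the $\pi_k$, the closure of $\cP^\Bu$ can meet $\cP^{\Bu'}$ only if $u'_k\geq u_k$ for all $k$. This proves the second claim.
\end{proof}

\begin{thm}\label{thm:param}
The map
\[
\varphi_\Bu\colon A_1\times\dots\times A_n\to X,\qquad (t_1,\dots,t_n)\mapsto x_{\gamma_1}(t_1)\cdots x_{\gamma_n}(t_n)\,q_n
\]
is an isomorphism onto $\cP^\Bu$, and $\pi_k(\varphi_\Bu(t))=x_{\gamma_1}(t_1)\cdots x_{\gamma_k}(t_k)\,q_k$. In particular, $\cP^\Bu\cong(\C^*)^{|J^\circ_\Bu|}\times\C^{|J^-_\Bu|}$ is nonempty, smooth and irreducible.
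\end{thm}

\begin{proof}
Let $L_k$ be the $i_k$-line through $q_{k-1}$; it contains $q_k$. The map $t\mapsto x_{\gamma_k}(t)q_k$ is an isomorphism
\begin{equation}\label{eq:step}
A_k\longrightarrow (L_k\setminus\{q_{k-1}\})\cap\cO_{u_k}.
\end{equation}
Indeed, for $k\in J^+_\Bu$, Proposition~\ref{prop:line} applied to $(a_{k-1},b_{k-1})$ shows that the target is the single point $q_k$. For other $k$, the proposition applies to $(a_k,b_k)$ by \eqref{eq:ascent} and identifies $\C$ with $L_k\cap\cO_{u_k}$. The point $q_{k-1}$ lies outside this set if $k\in J^-_\Bu$, and corresponds to $t=0$ if $k\in J^\circ_\Bu$.

Write $g_k=x_{\gamma_1}(t_1)\cdots x_{\gamma_k}(t_k)$, so that $p_0=g_0q_0$. Suppose that a gallery has reached $p_{k-1}=g_{k-1}q_{k-1}$. Translating \eqref{eq:step} by $g_{k-1}$ shows that its possible next points in $\cO_{u_k}$ are exactly the points $p_k=g_kq_k$, one for each $t_k\in A_k$. Hence $\varphi_\Bu$ is a bijective morphism onto $\cP^\Bu$, and $\pi_k$ is as stated. Finally, $t_k$ is the preimage of $g_{k-1}^{-1}\pi_k(p)$ under \eqref{eq:step}. By induction on $k$, it is a regular function of $p\in\cP^\Bu$.
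\end{proof}

\section{The Poisson geometry of the pieces}\label{sec:poisson}

We first recall the double Poisson structure. Give $\fr g\oplus\fr g$ the invariant form $\kappa(x,x')-\kappa(y,y')$, where $\kappa$ is the Killing form. The diagonal $\fr g_\Delta$ and
\[
\fr l=\{(x,y)\in\fr b^+\oplus\fr b^-\mid \text{the Cartan components of $x$ and $y$ sum to }0\}
\]
are complementary isotropic subalgebras. Choose dual bases $(\delta_m)$ of $\fr g_\Delta$ and $(\xi_m)$ of $\fr l$, and put
\[
r=\tfrac12\sum_m(\delta_m\otimes\xi_m-\xi_m\otimes\delta_m),\qquad C=\sum_m(\delta_m\otimes\xi_m+\xi_m\otimes\delta_m).
\]
Up to a normalizing scalar, the double Poisson structure on $G\times G$ is the right translate of $r$ minus its left translate. The structure $\Pi$ on $X$ is its pushforward under $d\mapsto d\cdot o$.

Every $\xi_m$ vanishes at $o$ as a vector field on $X$. So the left translate of $r$ pushes forward to zero, and $\Pi$ is the field induced by $r$ through the action. For the same reason, the field induced by $C$ vanishes at $o$. Since $C$ is the Casimir tensor, that field is $G\times G$-invariant, and so it vanishes everywhere. Adding $\frac12C$ to $r$, we obtain
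\begin{equation}\label{eq:Pi}
\Pi_p(\eta,\eta')=\sum_m\eta(\delta_m\cdot p)\,\eta'(\xi_m\cdot p)\qquad(\eta,\eta'\in T_p^*X),
\end{equation}
where $\xi\cdot p\in T_pX$ denotes the infinitesimal action.

\begin{prop}\label{prop:Pi}
The tensor $\Pi$ has the following properties.
\begin{enumerate}
\item[(a)] $\Pi_o=0$.
\item[(b)] If $\nu\in T_p^*X$ is conormal to the $G_\Delta$-orbit of $p$, then $\Pi_p(\nu,\cdot)=\Pi_p(\cdot,\nu)=0$.
\item[(c)] Let $\rho=\rho_j$, and let $\zeta,\zeta'$ be covectors at a point $\bar p$ of its target. Write $\rho_p^*$ for pullback to $p\in\rho^{-1}(\bar p)$. Then $\Pi_p(\rho_p^*\zeta,\rho_p^*\zeta')$ does not depend on $p$.
\end{enumerate}
\end{prop}

\begin{proof}
All three follow from \eqref{eq:Pi}. For (a), use $\xi_m\cdot o=0$. For (b), use $\nu(\delta_m\cdot p)=0$ and the skew-symmetry of $\Pi$. For (c), equivariance gives $(\rho_p^*\zeta)(\xi\cdot p)=\zeta(\xi\cdot\bar p)$ for every $\xi\in\fr g\oplus\fr g$.
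\end{proof}

A smooth locally closed subvariety $Y\subset X$ is \emph{coisotropic} if $\Pi_p(\eta_1,\eta_2)=0$ for all $p\in Y$ and all covectors $\eta_1,\eta_2$ conormal to $Y$ at $p$. Conormal covectors are the differentials of local functions vanishing on $Y$, so this is the same as asking that the ideal sheaf of $Y$ be closed under the Poisson bracket.

\begin{thm}\label{thm:coiso}
Every piece $\cP^\Bu$ is coisotropic in $X$.
\end{thm}

\begin{proof}
We use induction on $n$. For $n=0$ the piece is $\{o\}$, and (a) applies.

For $n>0$, put $Y=\cP^\Bu$, $\cO=\cO_{u_n}$ and $\rho=\rho_{i_n}$. Let $Y'$ be the piece attached to $(u_0,\dots,u_{n-1})$ and the word $(i_1,\dots,i_{n-1})$. In the coordinates of Theorem~\ref{thm:param}, the map $\pi_{n-1}\colon Y\to Y'$ forgets $t_n$, so it is a submersion. Also $\rho\circ\pi_{n-1}=\rho$ on $Y$. Thus, for $p\in Y$ and $p'=\pi_{n-1}(p)$,
\begin{equation}\label{eq:image}
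d_p\rho\,(T_pY)=d_{p'}\rho\,(T_{p'}Y').
\end{equation}

Let $L$ be the $i_n$-line through $p$ and $p'$. By its definition, $Y$ contains $(L\cap\cO)\setminus\{p'\}$, which is a neighborhood of $p$ in a fiber of $\rho|_{\cO}$. The map $\rho|_\cO$ is $G$-equivariant and so has constant rank. The tangent space of this fiber at $p$ is therefore $T_p\cO\cap\ker d_p\rho$, and
\[
T_p\cO\cap\ker d_p\rho\ \subset\ T_pY\ \subset\ T_p\cO.
\]

Let $\eta_1,\eta_2$ be conormal to $Y$ at $p$. Taking annihilators in the first inclusion, we can write
\[
\eta_h=\nu_h+\rho_p^*\zeta_h\qquad(h=1,2),
\]
with $\nu_h$ conormal to $\cO$. By the second inclusion $\nu_h$ kills $T_pY$, and hence so does $\rho_p^*\zeta_h$. By \eqref{eq:image}, the covector $\rho_{p'}^*\zeta_h$ is then conormal to $Y'$. Using (b), (c) and the inductive hypothesis in turn, we get
\[
\Pi_p(\eta_1,\eta_2)=\Pi_p(\rho_p^*\zeta_1,\rho_p^*\zeta_2)=\Pi_{p'}(\rho_{p'}^*\zeta_1,\rho_{p'}^*\zeta_2)=0.\qedhere
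\]
\end{proof}

This completes the proof of the theorem in the introduction.

\begin{remark}
The proof in \cite[\S8]{WY07} that projections between Schubert cells are Poisson starts from the vanishing of the Poisson tensor at the $T$-fixed point of a cell. This vanishing holds on $G/B^+$ but can fail on $X$: for $G=\mathrm{SL}_2$, formula \eqref{eq:Pi} is nonzero at $(s_1B^+,s_1B^-)$. The proof above uses vanishing only at $o$.
\end{remark}

\section{Closures of the pieces}\label{sec:closure}

We now show that no choice of reduced word makes the partition a stratification in the sense of \cite{WY07}. Closures of Deodhar pieces for Grassmannian permutations, the setting of our example, are also studied in \cite{Mar18}.

\begin{prop}\label{prop:counter}
Let $G=\mathrm{SL}_7$, let $w=e$, and let $v=4567123$ in one-line notation. There is an element $u\in W$ such that, for every reduced word for $(v,w)$, the partition of $\cP^u_{v,w}$ has a piece whose closure is not a union of pieces.
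\end{prop}

\begin{proof}
Take $B^+$ upper triangular and $B^-$ lower triangular, and let $e_1,\dots,e_7$ be the standard basis. The second component of each point of a gallery is $B^-$, so we record only the first. The cell $X_{v,e}$ is isomorphic to the space of $3\times4$ matrices $M=(m_{ij})$. The matrix $M$ corresponds to the flag of the ordered basis
\[
(c_1,c_2,c_3,c_4,e_1,e_2,e_3),\qquad c_j=e_{3+j}+\sum_{i=1}^3m_{ij}e_i.
\]

\emph{The pieces.} The gallery of $M$ starts from the basis $(e_1,e_2,e_3,c_1,\dots,c_4)$ and swaps adjacent vectors as the word prescribes. A reduced word for $v$ swaps each pair $e_i,c_j$ once and swaps no other pair. The swap of $e_i$ and $c_j$ introduces the subspace
\[
V_{ij}=\langle e_1,\dots,e_{i-1},c_1,\dots,c_j\rangle
\]
into the flag, whatever the word. The final flag consists of the $V_{ij}$ with $i=1$ or $j=4$.

The $B^-$-orbit of a flag determines, and is determined by, the ranks of the projections of its members to the first $h$ coordinates, for all $h$. Write $M_{I,J}$ for the submatrix with rows $I$ and columns $J$. For $V_{ij}$, the ranks that depend on $M$ are
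\[
i-1+\rk M_{[i,h],[1,j]}\quad(i\leq h\leq3),\qquad i+h-4+\rk M_{[i,3],[h-2,j]}\quad(3<h<3+j).
\]
Call a submatrix with consecutive rows and consecutive columns a \emph{block}. For every reduced word, then, two matrices lie in the same piece exactly when their ranks agree on all blocks that meet the first column or the last row. They lie in the same $\cP^u_{v,e}$ exactly when their ranks agree on those of these blocks that also meet the first row or the last column.

\emph{Two families.} Consider
\[
M(y,z)=\begin{pmatrix}1&0&z&0\\1&1&1&0\\0&y&0&1\end{pmatrix}.
\]
The matrices $M(y,1)$ with $y\neq0$ differ by rescaling the last row and the last column, so they lie in one piece $S$. The matrices $M(0,z)$ with $z\neq0$ lie in one piece $S'$. Indeed, $M(0,z)$ is the direct sum of the matrix $(1)$ and a $2\times3$ matrix whose zero pattern is fixed and whose two $2\times2$ blocks are invertible.

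The pieces $S$ and $S'$ lie in the same $\cP^u_{v,e}$. To see this, we check that a block of $M(y,1)$ meeting the first row or the last column has rank independent of $y\in\C$. Only blocks containing the entry $y$ matter. If such a block meets the last column, a column operation removes $y$. Otherwise it has all three rows, and its column set is $\{2\}$, $\{1,2\}$, $\{2,3\}$ or $\{1,2,3\}$. The ranks are then $1,2,2,2$ for every $y$.

\emph{The closure of $S$.} Every matrix in $S$ has $m_{31}=m_{33}=0$ and $m_{32}\neq0$, and its left $3\times3$ block is singular. Expanding this determinant along the last row shows that
\[
f=m_{11}m_{23}-m_{13}m_{21}
\]
vanishes on $S$, and hence on its closure $\overline S$ in $\cP^u_{v,e}$. Letting $y\to0$ gives $M(0,1)\in\overline S\cap S'$. But $M(0,2)\in S'$ has $f=-1$. So $\overline S$ meets $S'$ without containing it.
\end{proof}

Proposition~\ref{prop:counter} concerns the partitions defined by reduced words, which are the subject of \cite{WY07}. It leaves open the following question, which we do not address.

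\begin{question}
Does every $\cP^u_{v,w}$ admit some other partition into coisotropic subvarieties of the form $(\C^*)^k\times\C^\ell$, in which the closure of each piece is a union of pieces?
\end{question}

\end{document}
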